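\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\s}{\slashed}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\begin{document}
\begin{center}
{\large\bf Radiative corrections to the $\Sigma-n$ form-factors\\
in light-cone QCD sum rules with a massive strange quark}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $O(\alpha_s)$ corrections to the light-cone QCD sum
rules for the $\Sigma\to n$ form-factors. The corrections cover the
twist-3 and twist-4 three-quark distribution amplitudes and are exact
in the strange-quark mass. To our knowledge, sum rules with nucleon
distribution amplitudes were previously known at this order only for
massless quarks. For the combination $f_1+g_1$, whose sum rule is
proportional to $m_s$, we obtain the one-loop spectral density of the
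asymptotic distribution amplitude in closed form. The correction is
about $60\%$ at a reference point with $Q^2\approx3\,{\rm GeV}^2$, and
it changes the large-$Q^2$ behavior of this sum rule from $1/Q^8$ to
$\alpha_s\ln Q^2/Q^6$. The results apply at intermediate and large
momentum transfers; they do not improve the known values at $Q^2=0$.
\end{abstract}

PACS numbers: 12.38.Lg; 12.38.Bx; 13.30.Ce

{\bf Key Words:} Hyperon form-factors, light-cone QCD sum rules,
radiative corrections

\section{Introduction}
The $\Sigma^-\to n$ transition gives access to the CKM matrix element
$|V_{us}|$ and to the breaking of flavor $SU(3)$ in baryons
\cite{Cabibbo}. Near zero momentum transfer its form-factors have been
calculated on the lattice \cite{Lattice} and with three-point QCD sum
rules \cite{Qiao}. At momentum transfers of a few ${\rm GeV}^2$ one
can use the light-cone sum rules (LCSR), which express the
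form-factors through the nucleon distribution amplitudes
\cite{BLMS,BLW}.

Wang derived the LCSR for the $\Sigma\to n$ form-factors $f_1$, $f_2$,
$g_1$ and $g_2$ at tree level and to first order in $m_s$, and named
the $\alpha_s$ corrections as one of the missing ingredients
\cite{Wang}. The subject has since advanced in two separate
directions. The exact quark-mass dependence was included at tree
level, for heavy baryons \cite{Heavy}. The one-loop corrections were
calculated for massless quarks, at twist-3 by Passek-Kumeri\v{c}ki and
Peters \cite{PP} and up to twist-4 by Anikin, Braun and Offen
\cite{ABO,ABOaxial}; the latter work is the closest to ours. Other
one-loop results concern different objects, namely sum rules with
$\Lambda_b$ distribution amplitudes \cite{Lb} and the hard
rescattering part of the $\Sigma$ electromagnetic form-factors
\cite{Shi}.

The massless results are not sufficient for $\Sigma\to n$. A mass
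insertion flips the chirality of the strange quark, and so allows the
twist-3 distribution amplitude to enter $f_1$ and $g_1$ at the same
power as the twist-4 ones. In this article we calculate the one-loop
twist-3 and twist-4 terms for an arbitrary quark mass. Two of the four
invariant amplitudes drop out for a massless quark, and we have found
no earlier calculation of their radiative corrections. For the other
two, the mass dependence is new.

Section 2 contains the derivation of the sum rules. Section 3 gives
the checks, a closed-form application and the discussion, and Section
4 concludes. The intermediate steps are collected in the appendix.

\section{Form-factors with light-cone QCD sum rules at order $\alpha_s$}
We start from the correlation functions
\begin{align}
\Pi^{V(A)}_\mu&=i\int d^4x\,e^{-iq\cdot x}\langle0|T\{\eta(0)\,
\bar s(x)\gamma_\mu(\gamma_5)u(x)\}|n(P)\rangle\,,\\
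\eta&=\epsilon^{abc}(d_a^TC\gamma_\mu d_b)\,\gamma_5\gamma^\mu s_c\,,
\qquad\langle0|\eta|\Sigma(P')\rangle=\lambda_\Sigma\Sigma(P')\,,
\nonumber
\end{align}
where $\eta$ is the Ioffe current \cite{Ioffe}, $P'=P+q$ and
$Q^2=-q^2$. The $u$ and $d$ quarks are massless, $m=m_s(\mu)$ is the
$\overline{\rm MS}$ mass, and $\bar x=1-x$ for any fraction $x$. The
form-factors are defined by
\begin{equation}
\langle\Sigma(P')|\bar s\gamma_\mu u|n(P)\rangle=\bar\Sigma(P')
\Big[\gamma_\mu f_1+\frac{i\sigma_{\mu\nu}q^\nu f_2+q_\mu f_3}
{M_\Sigma+M_n}\Big]N(P)\,,
\end{equation}
with $f_i\to g_i$ and $N\to\gamma_5N$ for the axial current. Our $f_2$
and $g_1$ have signs opposite to those of Ref.~\cite{Wang}.

Let $z^2=q\cdot z=0$, $\nu=2P\cdot z$ and $p=P-zM_n^2/\nu$. The
projector $\Lambda_+=\s p\s z/\nu$ selects the good component
$N^+=\Lambda_+N$ of a spinor. The two $d$ quarks in $\eta$ have
opposite chiralities, which gluon exchange preserves. Up to twist-4 we
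therefore need three distribution amplitudes \cite{BFMS},
\begin{align}
\langle0|(d^\uparrow C\s z d^\downarrow)\,\s z u^\uparrow|n\rangle
&=-\tfrac14\nu\,\s zN^\uparrow\,[\Phi_3]\,,\nonumber\\
\langle0|(d^\uparrow C\s z d^\downarrow)\,\s p u^\uparrow|n\rangle
&=-\tfrac14\nu\,\s pN^\uparrow\,[\Phi_4]\,,\label{DA}\\
\langle0|(d^\uparrow C\s z\gamma_\perp^\mu\s p d^\downarrow)\,
\gamma_{\perp\mu}\s z u^\downarrow|n\rangle
&=-\tfrac12\nu M_n\,\s zN^\uparrow\,[\Psi_4]\,.\nonumber
\end{align}
Here the arrows denote chirality, the color indices are contracted
with $\epsilon^{abc}$, and the fields stand at $a_1z$, $a_2z$, $a_3z$.
We write $[\Phi]=\int[dx]\,e^{-ip\cdot z\sum a_ix_i}\Phi(x_1,x_2,x_3)$
with $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_i)$. As in
Refs.~\cite{Wang,ABO}, we neglect distribution amplitudes with
additional partons.

The chirality of the $u$ quark equals that of $N^+$ at twist-3 and is
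opposite to it at twist-4. Moving the $\gamma_5$ of the weak current
onto the massless $u$ field, we can thus describe both correlation
functions by four amplitudes, labeled by their twist:
\begin{align}
\Lambda_+z\cdot\Pi^V&=-\nu\big[m\cA_3+M_n\cA_4
+\s q_\perp(\cB_3+mM_n\cB_4)\big]N^+,\nonumber\\
\Lambda_+z\cdot\Pi^A&=-\nu\big[m\cA_3-M_n\cA_4
+\s q_\perp(\cB_3-mM_n\cB_4)\big]\gamma_5N^+.
\end{align}
The $\Sigma$ pole contributes
$\nu\lambda_\Sigma[f_1-\s q_\perp f_2/(M_\Sigma+M_n)]N^+/(M_\Sigma^2-P'^2)$
to the first line, and the analogous term to the second. With the
usual assumption of quark-hadron duality above $s_0$, the sum rules
are
\begin{align}
\lambda_\Sigma f_1&=-{\bf B}[M_n\cA_4+m\cA_3]\,,&
\frac{\lambda_\Sigma f_2}{M_\Sigma+M_n}&={\bf B}[\cB_3+mM_n\cB_4]\,,
\nonumber\\
\lambda_\Sigma g_1&={\bf B}[M_n\cA_4-m\cA_3]\,,&
\frac{\lambda_\Sigma g_2}{M_\Sigma+M_n}&={\bf B}[\cB_3-mM_n\cB_4]\,,
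\label{SR}
\end{align}
where
\begin{equation}
{\bf B}[X]=\frac1\pi\int_0^{s_0}ds\,e^{(M_\Sigma^2-s)/M_B^2}\,
{\rm Im}\,X(P'^2=s+i0)\,.\label{Borel}
\end{equation}

We expand each amplitude as $X=X^{(0)}+\frac{\alpha_s}{6\pi}X^{(1)}$.
Put $w=2p\cdot q$ and $\hat D=m^2+Q^2-x_3w$; to twist-4 accuracy,
$w=P'^2+Q^2$. The free propagator and the Lorentz decomposition of
Ref.~\cite{BFMS} give the known tree-level terms \cite{Wang,Heavy},
\begin{align}
\cA_3^{(0)}&=\cB_3^{(0)}=\int[dx]\frac{V_1}{\hat D}\,,\qquad
\cB_4^{(0)}=\int_0^1dx_3\frac{\widetilde V}{\hat D^2}\,,\nonumber\\
\cA_4^{(0)}&=\int[dx]\frac{x_3V_3}{\hat D}+\int_0^1dx_3\,\widetilde V
\Big(\frac1{\hat D}-\frac{Q^2}{\hat D^2}\Big)\,.\label{tree}
\end{align}
Here $V_1$, $V_2$, $V_3$ are the parts of $\Phi_3$, $\Phi_4$, $\Psi_4$
that are symmetric under $x_1\leftrightarrow x_2$, and
$\widetilde V(x_3)=\int_1^{x_3}dt_3\int_0^{\bar t_3}dt_1(V_1-V_2-V_3)$.
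The tree-level terms of relative order $M_n^2$ given in those
references can be added without change.

To find the one-loop terms we replace the neutron by three on-shell
quarks, with spinors $\chi_i$ and momenta $p_i=x_ip+p_{i\perp}$, where
$i=3$ is the $u$ quark. The twist-4 terms are those linear in
$p_{i\perp}$ \cite{BJY}. Write $q_\perp=e+\bar e$, where $e$ and
$\bar e$ are the two circular components and $\s{\bar e}\chi_3^+=0$.
The component of $p_{i\perp}$ along $\bar e$ would require $|J_z|=3/2$,
so it has no neutron matrix element. We may therefore take
\begin{equation}
p_i=x_i(p+\theta_ie)\,,\qquad\sum_ix_i\theta_i=0\,,\qquad
2q\cdot p_i=x_iw_i\,,\quad w_i=w-\theta_iQ^2\,.\label{kin}
\end{equation}
These complex momenta, of the kind used in on-shell methods
\cite{BCFW}, obey $p_i\cdot p_j=0$ exactly. As a result every loop
integral, including the box, reduces to a two-point integral with one
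massive line.

The bad components of the spinors are
\[
\chi_i^-=-\frac{\s z\s p_{i\perp}\chi_i^+}{x_i\nu}\,,\qquad
N^-=\frac{M_n\s zN^+}{\nu}\,.
\]
On two good spinors of equal chirality one has
$\gamma_\perp^\mu\s q_\perp\otimes\gamma_{\perp\mu}=2\,(1\otimes\s q_\perp)$.
Inserting these relations into Eq.~(\ref{DA}), we find that
$\theta_3\s q_\perp$ is to be replaced by $-M_n\Phi_4$. For the $d$
quark $j$ that has the chirality of the $u$ quark,
$\theta_j\s q_\perp$ is replaced by $-M_n\Psi_4$.

From now on, the label 1 denotes the $d$ quark whose chirality equals
that of the $s$ quark at the $\eta$ vertex. We call the quark
amplitude $\s q_\perp H$ if the $u$ quark has this chirality too, and
$mK$ if it has the opposite one. Then
\begin{align}
\cB_3^{(1)}&=\int[dx]\,\Phi_3(x_1,x_2,x_3)\,H^{(1)},\qquad
\cA_3^{(1)}=\int[dx]\,\Phi_3(x_2,x_1,x_3)\,K^{(1)},\nonumber\\
\cA_4^{(1)}&=-\int[dx]\Big[\Phi_4(x_1,x_2,x_3)
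\frac{\partial}{\partial\theta_3}+\Psi_4(x_2,x_1,x_3)
\frac{\partial}{\partial\theta_1}\Big]H^{(1)},\label{conv}\\
\cB_4^{(1)}&=\frac1{Q^2}\int[dx]\Big[\Phi_4(x_2,x_1,x_3)
\frac{\partial}{\partial\theta_3}+\Psi_4(x_1,x_2,x_3)
\frac{\partial}{\partial\theta_2}\Big]K^{(1)}.\nonumber
\end{align}
Before differentiating, one eliminates $\theta_2$ from $H$ and
$\theta_1$ from $K$ by Eq.~(\ref{kin}). Afterwards one sets all
$\theta_i=0$.

For a momentum $k=q+\sum c_ip_i$ we use the notation
\begin{gather}
y=\sum c_ix_i\,,\qquad k^2=\sum c_ix_iw_i-Q^2\,,\qquad D=m^2-k^2\,,
\nonumber\\
S=\frac{\s k+m}{D}\,,\qquad
n_j=\frac{yw_j-k^2}{Q^2}=1+\sum_ic_ix_i\theta_{ij}\,,\qquad
\theta_{ij}=\theta_i-\theta_j\,.
\end{gather}
A hat means that $k=\hat k=q+p_3$. The tree amplitude $\hat S\s z$
gives $H^{(0)}=\hat n_1/\hat D$ and $K^{(0)}=1/\hat D$. Used in
Eq.~(\ref{conv}), these reproduce Eq.~(\ref{tree}) with
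$\widetilde V=-x_3\int dx_1V_2$, which is the lowest-order equation of
motion.

All loop integrals are expressed through the following functions of
$k^2$, where $L=\ln(D/\mu^2)$:
\begin{gather}
J_n=\int_0^1\frac{v^n\,dv}{m^2-vk^2}\,,\qquad
J_0=-\frac1{k^2}\ln\frac D{m^2}\,,\qquad
k^2J_n=m^2J_{n-1}-\frac1n\,,\nonumber\\
I_1=\frac{L-m^2J_0}D\,,\quad I_2=\frac{L-1-m^2J_1}D\,,\quad
I_3=\frac{L-\frac32-m^2J_2}D\,,\label{fun}\\
U_n=L-2+m^2J_n\,,\qquad\cI=I_2\s k+mI_1\,,\qquad\cJ=J_2\s k+mJ_1\,.
\nonumber
\end{gather}
A prime denotes $d/dk^2$ acting on the scalar functions, and
$\partial_\alpha=\partial/\partial k^\alpha$.

In the Feynman gauge there are six diagrams that are not scaleless.
They are the $s$-quark self-energy ($s$), the weak vertex correction
($v$), the triangles ($tj$) in which the gluon joins the $d$ quark
$j=1,2$ to the $s$ quark, and the boxes ($bj$) in which it joins that
$d$ quark to the $u$ quark. Their momenta and integration measures are
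\begin{align}
s:&\quad k=\hat k\,,\nonumber\\
v:&\quad k=q+bp_3\,,&&\textstyle\int=\int_0^1db\,,\nonumber\\
tj:&\quad k=\hat k+\tau p_j\,,&&\textstyle\int=\int_0^1d\tau\,,\\
bj:&\quad k=q+r_3\,,&&\textstyle\int=\int_0^1d\alpha
\int_0^{\bar\alpha}d\beta\,,\nonumber
\end{align}
with $r_3=\bar\beta p_3+\alpha p_j$ and
$r_j=\bar\alpha p_j+\beta p_3$. Below, the left factor of a tensor
product acts on $\chi_j$ and the right factor on $\chi_3$, and
$E=\gamma^\alpha\gamma^\mu\otimes\gamma_\alpha\gamma_\mu$. The
integrations in the appendix give the subtracted diagrams, in units of
$\alpha_s/6\pi$, as
\begin{align}
T_s&=-2\hat S\,[(U_1+1)\s k-(4U_0+2)m]\,\hat S\s z\,,\nonumber\\
T_v&=2\hat S\int\big[-(U_1+2)\s z-2b\,\s p_3\cI\s z
+\gamma^\mu\cJ\s z\s k\gamma_\mu\big]\,,\label{T}\\
T_{tj}&=-\int\big[\tfrac14U_1E+\tfrac12-2\bar\tau\,1\otimes\cI\s p_j
-\s k\gamma^\mu\otimes\cJ\gamma_\mu\big](1\otimes\hat S\s z)\,,
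\nonumber\\
T_{bj}&=\int\big[1\otimes S\s z+B_1+B_2+B_3+B_4\big]\,,\nonumber
\end{align}
where
\begin{align*}
B_1&=\tfrac12\gamma^\alpha\gamma^\mu\otimes(\cI-\cJ)\s z
\gamma_\alpha\gamma_\mu\,,\\
B_2&=\tfrac12\gamma^\alpha\gamma^\mu\otimes(\partial_\alpha\cI)\s z
\s r_3\gamma_\mu-\tfrac12\s r_j\gamma^\mu\otimes(\partial_\alpha\cI)
\s z\gamma^\alpha\gamma_\mu\,,\\
B_3&=-\tfrac12J_2\,\gamma^\alpha\gamma^\mu\otimes\gamma_\alpha\s z\s k
\gamma_\mu+J_2\,\s k\gamma^\mu\otimes\s z\gamma_\mu\,,\\
B_4&=-\s k\gamma^\mu\otimes\cJ'\s z\s k\gamma_\mu\,.
\end{align*}

We now specify the subtractions, working in $d=4-2\epsilon$
dimensions. The ultraviolet poles of $T_s+T_v$ are removed by the mass
counterterm, and those of $T_{tj}$ by the counterterm of $\eta$. The
collinear poles follow from the $\cI$ terms of Eq.~(\ref{T}) by the
replacement $\cI\to-S/\epsilon$. Since
$\hat S-S=\hat S(\s{\hat k}-\s k)S$, the poles of $T_v$ and $T_{tj}$
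are
\[
\frac4\epsilon\int\frac b{\bar b}\,(\hat S-S)\s z\,,\qquad
\frac2\epsilon\int\frac{\bar\tau}{\tau}\,(\hat S-S)\s z\,.
\]
These are the Wilson-line terms in the counterterm of the light-ray
operator $d(0)d(0)u(x)$ \cite{BB}. The exchange term of that
counterterm is minus the ultraviolet pole of the box integral with
$S(k+l)$ expanded in the loop momentum $l$. The expansion
$S+l^\alpha\partial_\alpha S$ gives exactly the poles of $B_1$ and
$B_2$. The $dd$ counterterm and the field renormalization are the same
for $\eta$ and for the light-ray operator, so they cancel in the
matching. Thus all the poles factorize, for any $m$.

We use the Kr\"ankl--Manashov scheme \cite{KM}. Its counterterms have
open spinor indices and are pure poles multiplying antisymmetrized
products of Dirac matrices. Because
$E=\gamma^{[\alpha}\gamma^{\mu]}\otimes\gamma_{[\alpha}\gamma_{\mu]}+d$,
the structure to be subtracted is $E+2\epsilon$. This is the origin of
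the term $\frac12$ in $T_{tj}$ and of $1\otimes S\s z$ in $T_{bj}$.
The propagator that multiplies a counterterm is kept $d$-dimensional.
In this scheme the equation-of-motion relations among the twist-4
distribution amplitudes may acquire $O(\alpha_s)$ terms. We use those
relations only inside the one-loop correction; Eq.~(\ref{tree}) does
not rely on them.

The projection on the Ioffe current is now four-dimensional and is
carried out in the appendix. With the abbreviations
\begin{align*}
F&=2k^2J_2-U_1-2-2yw_3I_2\,,&R&=I_2-Q^2I_2'\,,\\
G_1&=4L-\tfrac{11}2-2\bar\tau x_1w_1I_2\,,&
G_2&=U_1+\tfrac12-2\bar\tau x_2w_2I_2\,,
\end{align*}
the chirality-conserving kernel $H^{(1)}$ is the sum of
\begin{align}
H_s&=-\frac{2\hat n_1}{\hat D^2}
\big[(U_1+1)(k^2+m^2)-4m^2(2U_0+1)\big]\,,\nonumber\\
H_v&=\frac2{\hat D}\int\big[\hat n_1F
+2y\theta_{31}(\hat k^2I_3-m^2I_2)\big]\,,\nonumber\\
H_{t1}&=-\frac{\hat n_1}{\hat D}\int\big[G_1+2m^2J_1\big]\,,
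\nonumber\\
H_{t2}&=-\frac1{\hat D}\int\big[\hat n_1G_2-2\tau x_2w_1\hat n_2J_2
-2m^2n_1J_1\nonumber\\
&\hspace{3cm}-2\bar\tau x_2\theta_{21}(m^2I_1-\hat k^2I_2)\big]\,,
\label{H}\\
H_{b1}&=\int\Big\{\frac{n_1}D+2\theta_{31}\Big[y\Big(4I_2+k^2I_2'
-\frac1D\Big)+(x_1+x_3-y)R\Big]\Big\}\,,\nonumber\\
H_{b2}&=\int\Big[n_1\Big(2I_3+\frac1D\Big)-2n_3(J_2-Q^2n_1J_2')
+2\bar\alpha x_2\theta_{32}R\Big]\,,\nonumber
\end{align}
and the chirality-flip kernel $K^{(1)}$ is the sum of
\begin{align}
K_s&=-\frac4{\hat D^2}\big[(U_1+1)k^2-(2U_0+1)(k^2+m^2)\big]\,,
\nonumber\\
K_v&=\frac2{\hat D}\int\big[F-2yw_3J_2\big]\,,\nonumber\\
K_{t1}&=-\frac1{\hat D}\int\big[G_1+2\hat k^2J_1\big]\,,\nonumber\\
K_{t2}&=-\frac1{\hat D}\int\big[G_2-2yw_2J_2+2Q^2n_2J_1\big]\,,
\label{K}\\
K_{b1}&=\int\Big[\frac1D+2I_2+2Q^2n_3J_1'
-2\bar\alpha x_1\theta_{31}Q^2I_1'\Big]\,,\nonumber\\
K_{b2}&=\int\Big[\frac1D-2(x_2+x_3)\theta_{32}Q^2I_1'\Big]\,.
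\nonumber
\end{align}
Both hold to first order in the $\theta_i$.
Eqs.~(\ref{SR}), (\ref{conv}), (\ref{H}) and (\ref{K}) are our main
result.

The eliminated variable always appears as $x_2\theta_2$ in $H$ and as
$x_1\theta_1$ in $K$, so the convolutions have no end-point
divergences. The kernels are singular only where
$D=m^2+\bar yQ^2-yP'^2\le0$ for some $y$ in $(0,1]$, that is, on the
positive $P'^2$ axis. Eq.~(\ref{Borel}) can therefore also be
evaluated without taking imaginary parts, as
$-\frac1{2\pi i}\oint_{|s|=s_0}ds\,e^{(M_\Sigma^2-s)/M_B^2}X(s)$.

\section{Results and discussions}
We first test the finite parts and their mass dependence with the Ward
identity. Replace $\s z$ by $\s q-m$ in Eq.~(\ref{T}). The first term
of $T_v$, in which a $d$-dimensional contraction was made, becomes
$-(U_1+2)\s q+4(U_1+1)m$. Using $U_1'=-2J_2$ and $U_0'=-J_1$, we find
that the integrand of $T_v$ acting on $\chi_3$ equals
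\[
-\frac d{db}\Big\{b\,\big[(U_1+1)\s q-(4U_0+2)m\big]\Big\}\chi_3\,.
\]
Since $\hat S(\s q-m)\chi_3=-\chi_3$, this cancels $T_s$. In the
chirality-flip channel at $\theta_i=0$, the diagrams $t1$ and $b1$
give $2mw\int d\tau\,J_1$ and
$-2mw\int d\alpha\,d\beta\,(2+y\partial_y)J_1$. They cancel after an
integration by parts.

Next we test the projections with the renormalization group. In units
of $\alpha_s/6\pi$, the logarithmic derivatives of $\lambda_\Sigma$,
$\lambda_1$, $f_N$ and $m$ with respect to $\mu^2$ are $3$, $3$, $-1$
and $-6$ \cite{KM,ABO}. Take $m\to0$ in the kernels, and use the
lowest eigenfunctions
\[
\Phi_3=120f_Nx_1x_2x_3\,,\qquad\Phi_4=12\lambda_1x_1x_2\,,\qquad
\Psi_4=-12\lambda_1x_1x_3\,.
\]
The coefficient of $-\ln\mu^2$ in $X^{(1)}/X^{(0)}$ must then be $-4$,
$-10$, $0$ and $-6$ for $\cB_3$, $\cA_3$, $\cA_4$ and $\cB_4$,
respectively. Table 1 shows that the first terms of the expansion in
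$w$ have these values.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc|c}
\hline\hline
&$s$&$v$&$t1$&$t2$&$b1$&$b2$&sum\\ \hline
$\cB_3$, order $w^0$&$2$&$-2$&$-4$&$-1$&$0$&$1$&$-4$\\
$\cA_3$, order $w^0$&$-4$&$-2$&$-4$&$-1$&$1$&$0$&$-10$\\
$\cA_4$, order $w^0$&$2$&$-4$&$-7/2$&$0$&$9/2$&$1$&$0$\\
$\cA_4$, order $w^1$&$2$&$-16/3$&$-8/3$&$1$&$13/3$&$2/3$&$0$\\
$\cB_4$, order $w^0$&$-4$&$-4$&$-4$&$-2$&$2$&$6$&$-6$\\
$\cB_4$, order $w^1$&$-4$&$-16/3$&$-3$&$-4/3$&$5/3$&$6$&$-6$\\
\hline\hline
\end{tabular}
\caption{Coefficient of $-\ln\mu^2$ in each diagram, divided by the
tree-level term of the same order in $w$.}
\end{table}

At $m=0$ the kernel $H$ describes the $d$-quark part of the proton
correlation function of Ref.~\cite{ABO}. That work uses a different
operator basis. We have not made a complete comparison with it, and we
do not claim that the finite twist-4 subtractions coincide.

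The simplest application is the combination
$\lambda_\Sigma(f_1+g_1)=-2m\,{\bf B}[\cA_3]$, which depends only on
the new kernel $K$ and on $\Phi_3$. For the asymptotic $\Phi_3$, and
to first order in $m$, the convolution can be done analytically (see
the appendix). We obtain
\begin{equation}
f_1+g_1=-\frac{2mf_N}{\lambda_\Sigma}\int_{x_0}^1\frac{dx}x\,
e^{(M_\Sigma^2-s)/M_B^2}
\Big[20x\bar x^3+\frac{\alpha_s}{6\pi}\rho(x)\Big]\,,\label{sum}
\end{equation}
where $s=\bar xQ^2/x$, $x_0=Q^2/(Q^2+s_0)$ and, with
$\ell=\ln(\bar x/x)$,
\begin{align}
\rho(x)={}&20x\bar x^3\Big[\frac{433}{18}+\frac{2\pi^2}3
-\frac{23}3\ell-2\ell^2-10\ln\frac{Q^2}{\mu^2}\Big]\nonumber\\
&+30x^2\bar x^2(2\ell+3)-50\bar x^4\,.\label{rho}
\end{align}
At $\mu=Q$ the zeroth and first moments of $\rho$ are $14$ and $25/3$.
They agree with the direct expansion of Eq.~(\ref{asy}) in powers of
$w$.

To show the size of the correction, choose $Q^2=\mu^2=s_0$ and
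$M_B^2\to\infty$. The ratio of Eq.~(\ref{sum}) to its tree-level value
is then
\begin{equation}
1+\frac{\alpha_s}{6\pi}\Big(\frac{677}{18}+64\ln2-\frac{14\pi^2}3\Big)
\simeq1+5.99\,\frac{\alpha_s}\pi\,.
\end{equation}
For $s_0=3.2\,{\rm GeV}^2$, as in Ref.~\cite{Wang}, and
$\alpha_s=0.32$, this is about $1.6$. The ratio refers to fixed $m$,
$f_N$ and $\lambda_\Sigma$, all of which must be taken at the same
scale and in the scheme of Section 2. A correction of similar size was
found for the Pauli form-factor of the proton \cite{PP}.

The correction also changes the power behavior, because $\rho$
vanishes only as $\bar x^2\ln\bar x$ at the end-point. Keeping the
leading power of $1/Q^2$ at each order in $\alpha_s$, we find
\begin{equation}
f_1+g_1\simeq-\frac{40mf_N}{\lambda_\Sigma}\int_0^{s_0}ds\,
e^{(M_\Sigma^2-s)/M_B^2}\Big[\frac{s^3}{Q^8}-\frac{\alpha_s}{4\pi}
\frac{s^2}{Q^6}\Big(2\ln\frac{Q^2}s-3\Big)\Big]\,.
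\end{equation}
Hence the one-loop term cannot be imitated by rescaling the tree-level
sum rule. This is a fixed-order statement, and at very large $Q^2$ the
double logarithms would have to be resummed.

There is one defect that radiative corrections cannot remove. For
$m=0$ the strange-quark line conserves chirality, however many gluons
are attached to it. As long as operators containing $\bar ss$ are
omitted, it follows that $\Pi^A_\mu=-\gamma_5\Pi^V_\mu$ to all orders.
The relations $g_1=-f_1$ and $g_2=f_2$, found at tree level in
Ref.~\cite{Wang}, therefore survive both the $\alpha_s$ corrections
and the inclusion of valence gluons. Yet $g_2$ vanishes in the $SU(3)$
limit, so the corresponding structure has no ground-state pole, as is
known for the nucleon \cite{BLW,ABOaxial}. The one-pole duality ansatz
thus fails for the last sum rule in Eq.~(\ref{SR}). Its right-hand
side is a valid result for the correlation function, but it should not
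be used to determine $g_2$.

The light-cone expansion requires large $Q^2$, so our results do not
compete with the lattice values of $f_1(0)$ used for $|V_{us}|$. We
have not performed a numerical analysis with non-asymptotic
distribution amplitudes. The one-loop terms of twist-5 and higher, the
quark-gluon distribution amplitudes and the $\langle\bar ss\rangle$
contributions remain to be calculated.

\section{Conclusion}
We have extended the LCSR for the $\Sigma\to n$ form-factors to order
$\alpha_s$, for arbitrary twist-3 and twist-4 three-quark distribution
amplitudes. This reaches the twist accuracy of the best massless
calculations while keeping the quark mass exactly, and it supplies the
chirality-flip terms that those calculations cannot contain. In the
sum rule for $f_1+g_1$ the new correction is large at a few
${\rm GeV}^2$ and falls more slowly with $Q^2$ than the tree-level
term. Since no expansion in the mass was made, the same kernels apply
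to the $\Sigma_c\to n$ and $\Sigma_b\to n$ sum rules with the Ioffe
current.

\section*{Appendix}
{\bf Loop integrals.} The color factor is $4/3$ for the diagrams $s$
and $v$, and $-2/3$ for $tj$ and $bj$. Because $p_i\cdot p_j=0$, the
$n$ massless denominators of a diagram combine into $(l^2)^n$ after a
light-like shift of $l$. For the box, for example,
\[
\frac1{l^2(l-p_j)^2(l+p_3)^2}
=\int\frac{2\,d\alpha\,d\beta}{[(l-\alpha p_j+\beta p_3)^2]^3}\,.
\]
The massive denominator is included through
\[
\frac1{(l^2)^n[(l+k)^2-m^2]}
=\int_0^1\frac{nv^{n-1}dv}{[(l+\bar vk)^2-\Delta]^{n+1}}\,,\qquad
\Delta=\bar v(m^2-vk^2)\,.
\]
After both shifts the numerators, including the prefactors in units of
$\alpha_s/6\pi$, are
\begin{align*}
s\ (n=1):&\quad-2\hat S\gamma^\mu(v\s k+m)\gamma_\mu\hat S\s z\,,\\
v\ (n=2):&\quad2\hat S\gamma^\mu(v\s k+m+\s l)\s z
(b\s p_3-\bar v\s k+\s l)\gamma_\mu\,,\\
tj\ (n=2):&\quad-(\bar\tau\s p_j+\bar v\s k-\s l)\gamma^\mu\otimes
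(v\s k+m+\s l)\gamma_\mu\hat S\s z\,,\\
bj\ (n=3):&\quad2(\s r_j+\bar v\s k-\s l)\gamma^\mu\otimes
(v\s k+m+\s l)\s z(\s r_3-\bar v\s k+\s l)\gamma_\mu\,.
\end{align*}
The measure is $d^dl/(i\pi^{d/2})$, with the usual
$\overline{\rm MS}$ factor understood. We use
$\s p_i\gamma^\mu\chi_i=2p_i^\mu\chi_i$. The term containing both
$\s r_j$ and $\s r_3$ vanishes to first order in $p_{i\perp}$. The
remaining integrals are the $J_n$ and
\begin{align*}
\Gamma(\epsilon)\int_0^1(n+1)v^n\Delta^{-\epsilon}dv
&=\frac1\epsilon-U_n\qquad(n=0,1)\,,\\
\Gamma(1+\epsilon)\int_0^1v^n\Delta^{-1-\epsilon}dv
&=-\frac1{\epsilon D}+I_n\,.
\end{align*}
Higher powers of $1/\Delta$ follow from
$(1+\epsilon)v\bar v\Delta^{-2-\epsilon}
=\partial\Delta^{-1-\epsilon}/\partial k^2$. This gives Eq.~(\ref{T}).
We also use the identities $I_{n+1}=I_n-J_n$, $3J_2+k^2J_2'=1/D$ and
$U_1-k^2J_2=L-\frac32$.

\medskip
{\bf Projection.} By a Fierz transformation, the good component of
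$\eta$ is proportional to $\langle d_1s\rangle[z\,d_2]$, plus the
parity conjugate. Our spinor conventions are
$\langle ab\rangle[ba]=2a\cdot b$ and
$\langle a|\gamma^\mu|b]\langle c|\gamma_\mu|d]=2\langle ac\rangle[db]$.
Consider a structure $\s X\gamma^\mu\chi_j\otimes Y\gamma_\mu\psi$. For
$j=1$ it closes into the single chain
$\langle1|\gamma^\mu\s XY\gamma_\mu\psi\,[z2]$. For $j=2$ it becomes
\[
2[z|\s X|\psi\rangle\langle1|Y|2]\qquad\mbox{or}\qquad
2[\psi2]\langle1|Y\s X|z]\,,
\]
according to whether $\psi$ is an angle or a square spinor. In
particular, $E=16$ in $T_{t1}$ and $E=4$ in $T_{t2}$.

For $H$ we have $p_i=x_i|i\rangle[p|$ with
$\langle zi\rangle=\langle zp\rangle$, and the spinors are
$|1\rangle$, $|p]$, $|3\rangle$. The amplitude is divided by
$\Omega[zp]$, where $\Omega=\langle p|\s q\s z|p\rangle$. The products
needed are
\begin{gather*}
\langle j|\s k\s z|i\rangle=\Omega n_j\,,\qquad
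\nu\langle13\rangle=\Omega\theta_{31}\,,\\
\langle j|\s k|p]=w_j\,,\qquad
\langle j|\s k\s z\s k|p]=\nu Q^2n_j\,.
\end{gather*}
For $K$ we have $p_i=x_i|p\rangle[i|$ with $[zi]=[zp]$, and the
spinors are $|p\rangle$, $|2]$, $|3]$. The amplitude is divided by
$m\nu[zp]$, and
\begin{gather*}
\langle p|\s k|j]=w_j\,,\qquad
\langle p|\s k\s z\s k|j]=\nu Q^2n_j\,,\\
\langle p|\s q\s z\s p_1|3]=-\nu x_1\theta_{31}Q^2\,,\qquad
\langle p|\s q|z][32]=-\theta_{32}Q^2[zp]\,.
\end{gather*}
The self-energy terms follow by multiplying out the two propagators.
The integrand of $T_v$ acting on $\chi_3$ reduces to
$F\s z+2y\nu(I_3\s{\hat k}-mI_2)$. In $T_{t1}$ we use
$\gamma^\mu\s k\cJ\gamma_\mu=4k^2J_2-2mJ_1\s k$. In $T_{t2}$, apart
from the factor $1/\hat D$, the two nontrivial structures give
\[
\begin{array}{c|cc}
&H&K\\ \hline
1\otimes\cI\s p_2&
x_2w_2\hat n_1I_2+x_2\theta_{21}(m^2I_1-\hat k^2I_2)&x_2w_2I_2\\
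\s k\gamma^\mu\otimes\cJ\gamma_\mu&
2\tau x_2w_1\hat n_2J_2+2m^2n_1J_1&2yw_2J_2-2Q^2n_2J_1
\end{array}
\]
The box structures $(B_1,B_2,B_3,B_4)$ give
\begin{align*}
H_{b1}:&\quad2\theta_{31}\big(2yI_3,\ \
y(2I_2+k^2I_2')+(x_1+x_3-y)R,\ \ -yJ_2,\ \ -yk^2J_2'\big)\,,\\
H_{b2}:&\quad\big(2n_1I_3,\ \ 2\bar\alpha x_2\theta_{32}R,\ \
-2n_3J_2,\ \ 2Q^2n_1n_3J_2'\big)\,,\\
K_{b1}:&\quad\big(2I_2,\ \ -2\bar\alpha x_1\theta_{31}Q^2I_1',\ \ 0,\ \
2Q^2n_3J_1'\big)\,,\\
K_{b2}:&\quad\big(0,\ \ -2(x_2+x_3)\theta_{32}Q^2I_1',\ \ 0,\ \
0\big)\,.
\end{align*}
Adding the terms, we obtain Eqs.~(\ref{H}) and (\ref{K}).

\medskip
{\bf Spectral density.} Set $m=\theta_i=0$ and $Q=\mu=1$ in
Eq.~(\ref{K}), so that $D=1-yw$ and $L=\ln D$, and let
$\varphi(y)=20y\bar y^3$. We integrate $120x_1x_2x_3$ at fixed $y$.
For each box this gives the weight $\varphi(y)/2$. For each triangle,
at fixed $x_3<y$, it gives $60x_3\bar y^2$, or $20x_3\bar y^3$ when
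the factor $\bar\tau x_j$ is present. Integrating the terms that
contain $w/D=-\partial_yL$ by parts, we find
\begin{align}
\frac{\cA_3^{(1)}}{f_N}=\int_0^1dy\Big\{&
\varphi\Big[\frac{4L^2-9L+12}D+\frac1{D^2}\Big]
+\frac{60y^2\bar y^2}D
-40L^2\int_y^1\frac{\bar t^3dt}{1-tw}\nonumber\\
&-60\bar y^2\Big(2L^2+L+\frac1D\Big)\int_0^y\frac{t\,dt}{1-tw}\Big\}\,.
\label{asy}
\end{align}
By definition this equals $\int_0^1dx\,\rho(x)/(1-xw)$, so its
imaginary part at $w=1/x+i0$ is $\pi x\rho(x)$. The two inner
integrals are
\[
x\Big[\bar x^3\big(L-\ln(1-w)\big)+\frac{\bar y^3}3
+\frac{\bar x\bar y^2}2+\bar x^2\bar y\Big]\qquad\mbox{and}\qquad
-x(y+xL)\,.
\]
For $y>x$ we put $y=x+\bar xv$, so that $L=\ell+\ln v-i\pi$. After the
factors $L^n/D$ are integrated by parts, only the elementary integrals
$\int_0^1\bar v^a\ln^cv\,dv$ remain. With $h=\ell-\frac{11}6$ and
$\kappa=h^2+\frac{49}{36}-\frac{\pi^2}3$, the four terms of
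Eq.~(\ref{asy}) contribute to $\rho$, in order,
\begin{align*}
&x\bar x^3(80\kappa-180h+220)+\bar x^4(40h-55)+60x^2\bar x^2\,,\\
&60x^2\bar x^2\,,\\
&-80x\bar x^3+\bar x^4(25-20h)\,,\\
&-x\bar x^3(120\kappa+120h+20)-20\bar x^4(h+1)
+30x^2\bar x^2(2\ell-1)\,.
\end{align*}
Their sum is Eq.~(\ref{rho}) at $\mu=Q$. The term with
$\ln(Q^2/\mu^2)$ is fixed by the renormalization group.

\end{document}
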